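\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem_main}{Main theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Shat}{\widehat{\mathcal{S}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ex}{{\operatorname{ex}}}
\newcommand{\tp}{{\operatorname{top}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ty}{\mathfrak{t}}
\numberwithin{equation}{section}

\begin{document}
\title[Free groups of satellite operators]{Free groups of satellite operators\\ on knot concordance}
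\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Ray showed that the satellite operation in winding number one is part of a group action, and found satellite operators which are bijections of the knot concordance group. We construct an invertible pattern $P$ which, together with connected sum with any knot of infinite algebraic order, generates a free group of rank two of such bijections. More generally, the group generated by $P$ and all connected sum operators maps onto the free product $\Z*\Z^\infty$. We also find a free group of satellite operators, of infinite rank, which acts freely on the whole concordance group: no non-trivial element takes any knot to a knot concordant to it. These results hold for smooth, topological, and rational concordance.
\end{abstract}

\maketitle

\section{Introduction}

A knot $A$ in the solid torus $V=S^1\times D^2$ is called a \emph{pattern}. Tying $V$ into a knot $K\subseteq S^3$ turns $A$ into the \emph{satellite knot} $A(K)$. Patterns can be composed, with $(A\star B)(K)=A(B(K))$. The simplest examples are the \emph{connected sum operators} $Q_J$, for which $Q_J(K)=J\#K$.

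Every pattern acts on each of the usual concordance groups. As in \cite{DR16}, we write $\C$ and $\C_\tp$ for knots up to smooth and locally flat concordance, $\C_\ex$ for knots up to smooth concordance in a possibly exotic $S^3\times[0,1]$, and $\C_R$ for knots up to smooth concordance in an $R$--homology $S^3\times[0,1]$, where $\Z\subseteq R\subseteq\Q$. We add to this list the group $\C^\tp_\Q$ of knots up to locally flat concordance in a rational homology $S^3\times[0,1]$. It is a quotient of all the others. The symbol $\C_*$ stands for any one of these groups.

Cochran, Davis and Ray proved that patterns of strong winding number one act injectively on $\C_\ex$ and $\C_\tp$ \cite{CDR14}. Davis and Ray explained this by showing that the exterior $E(A)$ of such a pattern belongs to a group $\Shat_*$ of homology cylinders over the torus, which acts on concordance classes of knots in homology spheres \cite{DR16}. These operators need not be surjective \cite{Lev16}, but many of them are. Write $m(A)$ and $m(V)$ for the meridians of the pattern and of the solid torus.

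\begin{theorem}[Theorem 3.4 and the main theorem of \cite{DR16}; \cite{GM95,MP18}]\label{thm:DR}
Let $A$ be a pattern of winding number one such that $m(A)$ lies in the normal closure of $m(V)$ in $\pi_1(E(A))$. Then reversing the orientation of $E(A)$ and exchanging its boundary tori gives the exterior of a pattern $\overline A$, and $A$ and $\overline A$ induce inverse bijections of $\C_\ex$. The pattern $A$ also induces a bijection of $\C$, whose inverse is a satellite operator.
\end{theorem}

The invertible satellite operators thus form a group of permutations of $\C_*$. It contains the abelian group of connected sum operators, and the basic question is how much larger it is. Davis and Ray left open whether their examples act as connected sums. Miller and Piccirillo used Heegaard Floer homology to find invertible patterns which do not act on $\C$ as connected sums \cite{MP18}, so in the smooth category the group is not abelian. Ray had earlier found patterns whose iterates are smoothly distinct \cite{Ray15}. The topological case is discussed by Miller, who notes that her Casson--Gordon obstruction does not apply in winding number one \cite{Mil19}.

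We show that in every category this group contains non-abelian free groups, and that some of them act freely. Let $\A\cong\Z^\infty$ be the algebraic concordance group modulo torsion, and let $T$ be the right-handed trefoil.

\begin{theorem_main}
There is a pattern $P$, satisfying the hypothesis of Theorem~\ref{thm:DR}, for which the following hold in each of the groups $\C_*$.
\begin{itemize}
\item[(a)] The group of bijections of $\C_*$ generated by $P$ and all connected sum operators has an epimorphism onto the free product $\Z*\A$, sending $P$ to a generator of $\Z$ and $Q_J$ to the class of $J$. In particular, $P$ and $Q_J$ freely generate a free group whenever $J$ has infinite order in the algebraic concordance group.
\item[(b)] The group generated by $P$ and $Q_T$ contains a free group $\F$ of infinite rank which acts freely on $\C_*$. That is, $w(K)\neq K$ in $\C_*$ for every knot $K$ and every $w\in\F\smallsetminus\{1\}$.
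\item[(c)] If the Alexander polynomial of $K$ does not vanish at $e^{\pi i/3}$, then the classes $w(K)-K$, for $w\in\F\smallsetminus\{1\}$, are linearly independent in $\C_*$.
\end{itemize}
\end{theorem_main}

Groups of homology cylinders over surfaces of higher genus inherit free subgroups from their mapping class groups. This source is not available for $\Shat_\Z$, which contains only the mapping classes $\pm\operatorname{id}$.

\begin{corollary}\label{cor:Shat}
Each of the groups $\Shat_\ex$, $\Shat_\tp$ and $\Shat_R$ of \cite{DR16} contains a non-abelian free group. In particular none of them is amenable or satisfies a law.
\end{corollary}

Part (b) also gives the concordance group a kind of self-similarity which connected sums alone cannot produce, since abelian groups are amenable.

\begin{corollary}\label{cor:paradox}
There are invertible satellite operators $G_1,G_2$ and pairwise disjoint subsets $C_1,\dots,C_4\subseteq\C_*$ such that $C_1\cup G_1(C_2)=\C_*=C_3\cup G_2(C_4)$.
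\end{corollary}

To prove the main theorem we must recover the \emph{order} in which operators were applied from the concordance class of the result. Classical invariants cannot do this, since they are sums of contributions from the individual operators. We use unitary representations of the fundamental group of a hypothetical slice disk exterior. Given one such representation, we build another in which the longitude of a satellite torus records the twisted signatures of the pieces on one side of that torus. The twisted signatures of $E(P)$ are in turn sensitive to the longitude. An Adams operation makes the earlier representation abelian, so the process can be repeated indefinitely. The iterated sums of signatures that result are coefficients in the Magnus expansion of the word.

The ingredients come from several places. The signatures are those of Milnor \cite{Mil68}, twisted as in Kirk and Livingston \cite{KL99}. The use of $p$--groups to control homology goes back to Casson and Gordon \cite{CG86}; see also \cite{FP12}. The passage from vanishing cup products to triangular representations is as in Dwyer \cite{Dwy75}. To keep the pieces of a satellite from interfering with each other we use Laurent's theorem on torsion points \cite{Lau84}.

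\subsection*{Outline}
Section~\ref{sec:background} constructs $P$ and sets up the signatures. Section~\ref{sec:reps} builds the representations. In Section~\ref{sec:order} we obtain an obstruction which sees the order of a composition, and in Section~\ref{sec:free} we deduce the main theorem and its corollaries.

\subsection*{Remark}
We do not determine the kernel of the epimorphism in (a), and our methods say nothing about the injectivity of operators of winding number zero.

\section{Background and the pattern $P$}\label{sec:background}

\subsection{The pattern}
For a pattern of winding number one, the two meridians on the boundary of the exterior are homologous, and so are the two longitudes. We call these classes $m$ and $\ell$, and write them as $x$ and $y$ in the group ring. Set
\[
\Delta(x,y)=1+(2-x-x^{-1})(1-xy-x^{-1}y^{-1}).
\]

\begin{proposition}\label{prop:pattern}
There is a pattern $P$ satisfying the hypothesis of Theorem~\ref{thm:DR} such that the universal abelian cover of $E(P)$ has first homology $\Z[x^{\pm1},y^{\pm1}]/(\Delta)$.
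\end{proposition}

\begin{proof}
We adapt Levine's method of realizing Alexander polynomials by surgery \cite{Lev65}. The exterior of the core of $V$ is $T^2\times[0,1]$. Remove an open disk from the annulus $m\times[0,1]$, leaving collars of its two boundary circles joined by a band. Put one full twist in the band. Then pull a portion of the band around a loop in the class $m+\ell$ and pass it once through another portion. The signs of these two moves will be chosen below. The result is an embedded pair of pants with boundary $m\times\{0\}$, $m\times\{1\}$ and a null-homologous curve $c$, on which it induces the zero framing. Let $X$ be the result of $+1$ surgery on $c$. The surgery does not change the first homology.

Fill either end of $T^2\times[0,1]$ along $m$. In the resulting solid torus the pair of pants extends to an annulus from $c$ to a meridian of the boundary, so $c$ is an unknot in a ball. Hence filling either end of $X$ along $m$ gives a solid torus, with unchanged boundary. Filling the inner end shows that $X=E(P)$ for a pattern $P$ of winding number one. Filling the outer end shows that $m(P)$ lies in the normal closure of $m(V)$.

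The universal abelian cover of $X$ is obtained from $\mathbb{R}^2\times[0,1]$ by surgery on the lifts of $c$. Its first homology is therefore cyclic, and its order is the equivariant linking number of $c$ with its framed pushoff. Before the two moves this number is $1$. The two edges of a lift of the band run in opposite directions and belong to lifts of $c$ which differ by $x$. So the twist adds $\pm(1-x)(1-x^{-1})$, and the band crossing adds $\pm(1-x)(1-x^{-1})(xy+x^{-1}y^{-1})$. The signs $+$ and $-$ give $\Delta$.
\end{proof}

When $|x|=|y|=1$ the number $\Delta(x,y)$ is real, and
\begin{equation}\label{eq:values}
\Delta(x,1)=\left(x+x^{-1}-\tfrac32\right)^2+\tfrac34,\quad \Delta(1,y)=1,\quad \Delta(-1,y)=5+8\operatorname{Re}y.
\end{equation}
Thus $\Delta(\,\cdot\,,1)$ has no root on the unit circle, while $\Delta(\,\cdot\,,y)$ has one if $\operatorname{Re}y<-5/8$.

\subsection{Relations among satellite knots}\label{sec:setup}
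A \emph{chain} is a knot presented as $(A_1\star\dots\star A_n)(U)$, where $U$ is the unknot and each $A_i$ is $P$, $\overline P$, or some $Q_J$. Until the end of Section~\ref{sec:order} we fix finitely many chains $D_b$ and signs $\delta_b=\pm1$ such that
\[
\sum_b\delta_bD_b=0\quad\text{in }\C^\tp_\Q.
\]
The corresponding connected sum bounds a locally flat disk in a rational homology ball. Let $W$ be the exterior of this disk. It has the rational homology of a circle, and $M=\partial W$ is the zero surgery on the connected sum. Put $\pi=\pi_1(W)$, and let $\varphi\colon\pi\to\Z$ be the epimorphism taking a positive value $\kappa$ on the meridian. For $Y\subseteq W$, let $Y_\infty$ be the preimage of $Y$ in the infinite cyclic cover, and let $t$ be the generating deck transformation.

The manifold $M$ is the union of the oriented manifolds $\delta_bE(D_b)$ and the product of a circle with a planar surface. Also $E(Q_J)$ is the union of $E(J)$ and the product of a circle with a pair of pants. Hence $M$ is cut by tori into pieces of three kinds:
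\begin{enumerate}
\item products $S^1\times(\text{planar surface})$ whose circle factor is a meridian;
\item a copy of $E(J)$ for each letter $Q_J$, called a \emph{knot node};
\item a copy of $E(P)$ for each letter $P$ or $\overline P$, called a \emph{pattern node}.
\end{enumerate}
We denote the nodes by $X_i$. If $X_i$ comes from $D_b$, we orient it as a subset of $E(D_b)$ and put $\delta_i=\delta_b$. A pattern node is then $\varepsilon_iE(P)$, with $\varepsilon_i=1$ for $P$ and $\varepsilon_i=-1$ for $\overline P$. We write $i\prec j$ if the two nodes come from the same chain and the letter of $i$ is to the right of the letter of $j$.

\subsection{Twisted Milnor signatures}\label{sec:milnor}
Fix a prime $p>3$ for which $W$ has the $\mathbb{F}_p$--homology of a circle; all large primes qualify. Fix also a field isomorphism $\CC\cong\overline{\Q}_p$, and let $\OO\subseteq\CC$ be the resulting valuation ring, with residue field $\overline{\mathbb{F}}_p$.

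\begin{definition}
A unitary representation $\rho$ of $\pi$ is \emph{$p$--finite} if it has finite image and $\rho(\ker\varphi)$ is a $p$--group. A representation $\psi=\rho\otimes\tau^\varphi$ is \emph{admissible} if $\rho$ is $p$--finite, $\tau\in\OO^\times$ has absolute value one in $\CC$, and either $\tau$ is not a root of unity, or $\rho$ is trivial and $\tau^\kappa\neq1$.
\end{definition}

Tensor products of $p$--finite representations are $p$--finite. In an admissible representation no meridian has the eigenvalue $1$.

\begin{lemma}\label{lem:modp}
Let $\rho$ be $p$--finite.
\begin{enumerate}
\item For each node $X_i$ there is $f_i^\rho\in\OO[x^{\pm1},y^{\pm1}]$ with the following property. If $\chi$ is a character of $H_1(X_i)$ such that $f_i^\rho(\chi(m),\chi(\ell))\neq0$, and no meridian has the eigenvalue $1$ in $\rho\otimes\chi$, then $H^*(X_i;\rho\otimes\chi)=0$. For a knot node, $f_i^\rho$ is a non-zero polynomial in $x$ alone. For a pattern node, its reduction to $\overline{\mathbb{F}}_p$ is a unit times a product of factors $\Delta(\lambda x,y)$ with $\lambda\neq0$.
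\item If $Y$ is $W$, a torus of the decomposition, or a union of pieces of $M$, then $H^*(Y_\infty;\rho)$ is finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis in which $\rho$ has entries in $\OO$. A normal $p$--subgroup acts trivially in every irreducible representation in characteristic $p$. So the composition factors of the reduction of $\rho$ are characters which factor through $\varphi$.

A node is built by attaching equally many $1$-- and $2$--handles, to a collar of a boundary torus for a pattern node, and to a neighborhood of a meridian for a knot node. Let $f_i^\rho$ be the determinant of the relative coboundary map with coefficients in $\rho\otimes\OO[H_1(X_i)]$. For trivial $\rho$ this is $\Delta$ or the Alexander polynomial $\Delta_J$, up to a unit. Since $\Delta_J(1)=\pm1$, statement (1) follows.

For each $Y$ in (2) we have $H^*(Y;\overline{\mathbb{F}}_p(t))=0$. For $W$ this follows from the Wang sequence. For the tori and the products it holds because the meridian acts by $t^\kappa$. For the nodes it holds because $\Delta(x,1)$ and $\Delta_J$ are non-zero modulo $p$, and for unions we use the Mayer--Vietoris sequence. The same vanishing then holds after twisting by the reduction of $\rho$. Reduction cannot increase the rank of a matrix, so $H^*(Y;\rho\otimes\CC(t))=0$.
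\end{proof}

For admissible $\psi$, let $\HH(Y;\psi)$ be the generalized $1$--eigenspace of $t$ on $H^1(Y_\infty;\psi)$. If $H^*(Y;\psi)=0$, then by the Wang sequence the generalized $1$--eigenspaces vanish in all degrees. This applies to the tori and the product pieces. Hence $\HH(X_i,\partial X_i;\psi)\cong\HH(X_i;\psi)$ and
\[
\HH(M;\psi)=\bigoplus_i\HH(X_i;\psi).
\]
Let $S_i\subseteq(X_i)_\infty$ be a lift of a surface dual to $\varphi$, and define a Hermitian form on $\HH(X_i;\psi)$ by
\[
h_i(u,v)=\sqrt{-1}\,\langle u\cup\overline v,[S_i,\partial S_i]\rangle .
\]
We write $\sigma_i(\psi)$ for its signature, and we also regard $h_i$ as a form on $\HH(W;\psi)$ by pulling back.

Milnor duality says that an infinite cyclic cover of a compact oriented $n$--manifold satisfies Poincar\'e--Lefschetz duality in dimension $n-1$, provided that it and its boundary have finite dimensional homology \cite{Mil68}. The proof uses only Poincar\'e duality, and applies to topological manifolds and to unitary coefficients (see also \cite{KL99}). By Lemma~\ref{lem:modp}(2) it applies here. Since $t$ acts by isometries, we conclude that each $h_i$ is non-singular, and that the image of $\HH(W;\psi)$ is a \emph{Lagrangian} in the orthogonal sum $\bigoplus_i\delta_ih_i$, that is, a subspace equal to its own orthogonal complement.

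We will use three further properties.
\begin{itemize}
\item[(S1)] The number $\sigma_i(\psi)$ depends only on the restrictions of $\psi$ and $\varphi$ to $X_i$. It is additive under direct sums and changes sign with the orientation of $X_i$.
\item[(S2)] For a unitary character $\chi$ with $\chi(m)\neq1$, the dimension of $\HH(X_i;\chi)$ is the multiplicity of $\chi(m)$ as a root of $\Delta(\,\cdot\,,\chi(\ell))$, or of $\Delta_J$ for a knot node. At a simple root the signature is therefore $\pm1$. For a knot node the signature is the classical Milnor signature of $J$ at $\chi(m)$; restricting to one of the $\kappa$ components of $(X_i)_\infty$ only divides the form by $\kappa$. By \cite{Lev69}, the Milnor signatures of $J$ determine its class in $\A$.
\item[(S3)] If $X_i$ is a torus knot exterior and $\tau$ is not a root of unity, then $\HH(X_i;\psi)=0$. Indeed, the regular fiber is central in $\pi_1(X_i)$ and does not have the eigenvalue $1$.
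\end{itemize}

\begin{lemma}\label{lem:relation}
Let $\psi$ be admissible, and let $r_i$ be integers such that $\sum r_ih_i=0$ on $\HH(W;\psi)$. Then $\sum r_i\sigma_i(\psi)=0$. In particular $\sum\delta_i\sigma_i(\psi)=0$.
\end{lemma}

\begin{proof}
Let $D$ be the operator on $\HH(M;\psi)$ which multiplies the $i$th summand by $\delta_ir_i$. The hypothesis says that $D$ maps the Lagrangian into its orthogonal complement, and hence into itself. So the Lagrangian is a sum of Lagrangians of the eigenspaces of $D$, and each eigenspace has signature zero. Multiply these signatures by the corresponding eigenvalues and add.
\end{proof}

\section{Representations which detect longitudes}\label{sec:reps}

\subsection{Recording Milnor forms on a longitude}
Let $\psi=\rho\otimes\tau^\varphi$ be admissible and let $L\subseteq\HH(W;\psi)$ be a $t$--invariant subspace. A node is \emph{quiet} for $L$ if $L$ restricts to zero on it. To each pattern node $X_j$ we associate the Hermitian form
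\[
\Theta_j=\sum_{i\prec j}h_i|_L.
\]

\begin{proposition}\label{prop:record}
Let $e$ be the exponent of the image of $\rho$. There are $p$--finite representations $\nu_k$, for $k\geq1$, and roots of unity $\eta_{j,k}$, for the quiet pattern nodes $X_j$, with the following properties.
\begin{enumerate}
\item On the fundamental group of a quiet node, the function $g\mapsto\tr\nu_k(g^e)$ is a sum of $\dim\nu_k>0$ one-dimensional characters of finite order. On a quiet pattern node $X_j$, each of these characters sends $\ell$ to $\eta_{j,k}$.
\item If $\Theta_j=\Theta_{j'}$, then $\eta_{j,k}=\eta_{j',k}$. Otherwise the order of $\eta_{j,k}/\eta_{j',k}$ tends to infinity with $k$. If $\Theta_j\neq0$, the order of $\eta_{j,k}$ tends to infinity.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a triangular representation.} The group $\pi$ acts unipotently on $L$ through $\varphi$. By the Wang sequence, the restriction map
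\[
H^1(\pi;\Hom(L,\psi))\longrightarrow\Hom(L,H^1(W_\infty;\psi))^t
\]
is onto. Choose a cocycle $a$ mapping to the inclusion of $L$. Since $\overline\psi\cong\psi^*$, its complex conjugate is a cocycle $b$ with values in $\Hom(\psi,\overline L^*)$. The product $b\cup a$ takes values in $N=\Hom(L,\overline L^*)$, the space of sesquilinear forms on $L$. The module $N$ is unipotent and $H^2(W;\CC)=0$, so $H^2(W;N)=0$, and hence $H^2(\pi;N)=0$. Choose a cochain $c$ whose coboundary is $-b\cup a$. These cochains define a representation
\[
\Phi(g)=\begin{pmatrix}1&b(g)&c(g)\\0&1&a(g)\\0&0&1\end{pmatrix}
\begin{pmatrix}t^{\varphi(g)}&0&0\\0&\psi(g)&0\\0&0&t^{\varphi(g)}\end{pmatrix}
\]
of $\pi$ on $\overline L^*\oplus\psi\oplus L$.

\emph{Step 2: its restriction to a quiet node $X$.} The class of $a$ vanishes on $X_\infty$. Its restriction to $X$ therefore comes from the $t$--coinvariants of $\Hom(L,H^0(X_\infty;\psi))$. These vanish, because $t$ is unipotent on $L$ and $H^0(X;\psi)=0$. The same holds for $b$. After conjugating $\Phi$ by a block unitriangular matrix, we may thus assume that $a=b=0$ on $\pi_1(X)$.

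Then $c$ is a cocycle on $\pi_1(X)$. The map from $X$ to the circle or torus $K(H_1(X),1)$ is a homology equivalence, so it induces an isomorphism on cohomology with the unipotent coefficients $N$. After a further conjugation, $c|_{\pi_1(X)}$ factors through $H_1(X)$. Now $\Phi|_{\pi_1(X)}$ is the sum of $\psi$ and an abelian representation on $\overline L^*\oplus L$.

Suppose $X=X_j$ is a pattern node, and put $E_j=c(\ell)\in N$. As $\ell$ commutes with $m$, the element $E_j$ is fixed by $t^\kappa$, and so by $t$, which is unipotent. Hence the matrix $z_j=1+E_j$, with $E_j$ in the upper right corner, commutes with $\Phi(\pi)$. It also commutes with the conjugating matrices used above.

To compute $E_j$, let $Y\subseteq M$ be the exterior of the knot to which the letter of $j$ is applied. Its nodes are the $X_i$ with $i\prec j$, and $\partial Y\subseteq\partial X_j$. Since $a$ vanishes on $\partial Y$, it defines a $t$--equivariant map $L\to H^1(Y_\infty,\partial Y_\infty;\psi)$ lifting the restriction map. The image lies in $\HH(Y,\partial Y;\psi)\cong\bigoplus_{i\prec j}\HH(X_i;\psi)$, and similarly for $b$. Let $S\subseteq Y_\infty$ be a lift of a surface dual to $\varphi$. Its boundary consists of $\kappa$ lifts of the longitude, so Stokes' formula gives
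\begin{equation}\label{eq:stokes}
\kappa E_j=-\langle b\cup a,[S,\partial S]\rangle=\pm\sqrt{-1}\,\Theta_j,
\end{equation}
with a sign independent of $j$.

Finally $\psi(g)^e=\tau^{e\varphi(g)}$ for every $g\in\pi$. So if $g\in\pi_1(X_j)$ has homology class $\alpha m+\beta\ell$, then
\begin{equation}\label{eq:power}
\Phi(g)^e=\Phi(m)^{e\alpha}z_j^{e\beta},
\end{equation}
where $m$ is a fixed meridian in $\pi_1(X_j)$. For a quiet knot node the same identity holds without the last factor. These identities are unaffected by our conjugations, so they all hold for the original $\Phi$.

\emph{Step 3: finite quotients.} Since $\tau\in\OO^\times$, we can choose bases in which the diagonal blocks of $\Phi$ lie in $\operatorname{GL}(\OO)$. The group $\Gamma$ generated by $\Phi(\pi)$ and the $z_j$ is finitely generated. After rescaling the three blocks by powers of $p$, it therefore lies in $\operatorname{GL}(\OO')$, where $\OO'$ is the ring of integers of a finite extension of $\Q_p$. Let $\Gamma_k$ be its reduction modulo $p^k$. This is a finite group. The image of $\ker\varphi$ in it is a $p$--group, being an extension of a quotient of $\rho(\ker\varphi)$ by a group of unitriangular matrices.

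Choose a $\Z_p$--linear functional $\Lambda$, from the corner blocks with entries in $\OO'$ to $\Z_p$, which is injective on the finite set consisting of $0$ and the $E_j$. The formula $1+E\mapsto\exp(2\pi i\Lambda(E)/p^k)$ defines a character of the central subgroup of $\Gamma_k$ generated by the $z_j$. Induce it to $\Gamma_k$ and pull back to $\pi$ to obtain $\nu_k$. Each $z_j$ acts as a scalar in the induced representation. Put
\[
\eta_{j,k}=\exp\left(2\pi i\,e\Lambda(E_j)/p^k\right).
\]
Then (1) follows from \eqref{eq:power} by diagonalizing $\nu_k(m)$, and (2) follows from \eqref{eq:stokes}.
\end{proof}

\subsection{Separating the roots of $\Delta$}
We need to know that most roots of $\Delta$ are not shared by the other nodes of $M$, even after twisting.

\begin{lemma}\label{lem:curve}
Let $\Bbbk$ be an algebraically closed field of characteristic different from $3$, and let $x\neq0$ be algebraic over $\Bbbk(s)$. Put $y=c_0s^\alpha$, $y'=c_1s^\beta$ and $x'=c_2s^\gamma x$, where $c_0,c_1,c_2\in\Bbbk^\times$ and $\alpha,\beta,\gamma$ are integers with $\alpha\neq0$. If $\Delta(x,y)=0$, then $x'\notin\Bbbk$. If moreover $\Delta(x',y')=0$, then $(x',y')=(x,y)$.
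\end{lemma}

\begin{proof}
With $u=xy$, the equation $\Delta(x,y)=0$ reads
\begin{equation}\label{eq:curve}
(2-x-x^{-1})(u-1+u^{-1})=1.
\end{equation}
If one of $x$ and $u$ were constant, both would be, and so would $y$. So the function field $\Bbbk(s,x)$ has valuations $v_1,v_2$, trivial on $\Bbbk$, with $v_1(u)\neq0$ and $v_2(x)\neq0$. By \eqref{eq:curve}, no valuation is non-zero on both $x$ and $u$. Hence $v_1(x)=v_2(u)=0$, and $v_1(s)$ and $v_2(s)$ are non-zero. Also
\[
2v_1(x-1)=|v_1(u)|>0 .
\]
Now $v_1(x')=\gamma v_1(s)$ and $v_2(x')=(\gamma-\alpha)v_2(s)$ cannot both vanish, so $x'\notin\Bbbk$.

Suppose that $x'$ and $u'=x'y'$ also satisfy \eqref{eq:curve}. Applying $v_1$ and $v_2$ gives $\gamma(\gamma+\beta)=0$ and $(\gamma-\alpha)(\gamma+\beta-\alpha)=0$. So $(\gamma,\beta)$ is $(\alpha,-\alpha)$ or $(0,\alpha)$.

In the first case $x'=\lambda u$ and $u'=\lambda'x$ for constants $\lambda,\lambda'$. Then $v_1(u'-1+u'^{-1})=|v_1(u)|=2v_1(x-1)$. This makes $\lambda'$ a double root of $z^2-z+1$, which is impossible in characteristic different from $3$.

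In the second case $x'=\lambda x$ and $u'=\lambda'u$. Both $v_1(x-1)$ and $v_1(x'-1)$ are positive, so $\lambda=1$. Then \eqref{eq:curve} gives $u'+u'^{-1}=u+u^{-1}$, and $\lambda'=1$ because $u$ is not constant.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $f\in\OO[x^{\pm1},y^{\pm1}]$, and consider the solutions of
\[
\Delta(x,y)=0=f(\xi x,y')
\]
in which $x\in\CC^\times$ and $\xi,y,y'$ are roots of unity. In each of the following cases there is a finite set $B\subseteq\CC^\times$ such that every solution has the stated property.
\begin{enumerate}
\item If the reduction of $f$ is a unit times a product of factors $\Delta(\lambda x,y)$, then $y\in B$ or $y'/y\in B$.
\item If $f$ is a non-zero polynomial in $x$ alone, then $y\in B$.
\item If $f=\Delta$, then $y\in B$ or $(\xi,y')=(1,y)$.
\end{enumerate}
Moreover, the roots of $\Delta(\,\cdot\,,y)$ are simple for all but finitely many $y$.
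\end{lemma}

\begin{proof}
As a polynomial in $x$, $\Delta$ has extreme coefficients $y$ and $y^{-1}$. So the product of $f(\xi x,y')$ over the four roots $x$ of $\Delta(\,\cdot\,,y)$ is a Laurent polynomial $G(\xi,y,y')$ over $\OO$, and its formation commutes with reduction. Laurent's theorem says that the torsion points of a closed subvariety of $(\CC^\times)^3$ lie in finitely many torsion translates of subtori, each contained in the subvariety \cite{Lau84}. Apply it to $\{G=0\}$. The translates on which $y$ is constant contribute finitely many values of $y$, which we put in $B$.

Consider a translate on which $y$ is not constant. Through each of its torsion points $(\xi_0,y_0,y_0')$ it contains a curve $(\xi_0s^\gamma,y_0s^\alpha,y_0's^\beta)$ with $\alpha\neq0$. Since $G$ vanishes on this curve, some root $x$ of $\Delta(\,\cdot\,,y_0s^\alpha)$ over $\CC(s)$ satisfies $f(\xi_0s^\gamma x,y_0's^\beta)=0$. The same is true of the reductions over $\overline{\mathbb{F}}_p(s)$. In case (2) this contradicts Lemma~\ref{lem:curve} over $\CC$. In case (3) that lemma gives $(\xi_0,y_0')=(1,y_0)$. In case (1), Lemma~\ref{lem:curve} over $\overline{\mathbb{F}}_p$ gives $\beta=\alpha$ for every such curve. Then $y'/y$ is constant on the translate, and we put its value in $B$.

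For the last statement it suffices that $\Delta$ has no repeated factor. Along a repeated component the derivative of the left side of \eqref{eq:curve} with respect to $x$ would vanish. This forces $x=\pm1$, and then $u$ is constant too, which is absurd.
\end{proof}

\section{Concordance and the order of composition}\label{sec:order}

A \emph{probe} is a pair $(\omega,L)$ of the following kind. The number $\omega\neq1$ is algebraic and lies on the unit circle. We choose a $\kappa$th root $\tau$ of $\omega$ and put $\psi_\omega=\tau^\varphi$. Then $L$ is a $t$--invariant subspace of $\HH(W;\psi_\omega)$. The probe is \emph{full} if $L=\HH(W;\psi_\omega)$. By \eqref{eq:values} and (S2), every pattern node is quiet for every probe.

Fix probes $(\omega_1,L_1),\dots,(\omega_r,L_r)$ such that
\begin{equation}\label{eq:hyp}
\text{every knot node is a torus knot exterior or is quiet for $L_r$.}
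\end{equation}
Probes do not depend on $p$, so we may take $p$ large enough that all the $\psi_{\omega_q}$ are admissible. The $q$th probe assigns a form $\Theta_j^q$ to each pattern node $X_j$. We call the tuple $(\Theta_j^1,\dots,\Theta_j^r)$ the \emph{type} of $X_j$. A type, or a node of that type, is \emph{visible} if $\Theta_j^r\neq0$.

\begin{theorem}\label{thm:order}
Let $\ty_1,\dots,\ty_n$ be visible types, where $n\geq1$ and consecutive types are distinct. Then
\[
\sum\delta_{j_n}\varepsilon_{j_1}\varepsilon_{j_2}\cdots\varepsilon_{j_n}=0,
\]
where the sum is over all pattern nodes $j_1\prec\dots\prec j_n$ of types $\ty_1,\dots,\ty_n$ respectively.
\end{theorem}

For a visible type $\ty$, let $I_\ty$ be the set of nodes of that type. Call an admissible representation $\psi$ \emph{$\ty$--pure} if $\HH(X_i;\psi)=0$ for every node $i\notin I_\ty$. Let $\Sigma_\ty\subseteq\Q^{I_\ty}$ be the span of the vectors $\sigma(\psi)=(\sigma_j(\psi))_{j\in I_\ty}$, for $\psi$ a $\ty$--pure representation.

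\begin{proposition}\label{prop:iterate}
Let $\ty$ be a visible type. Then $(\varepsilon_j)_{j\in I_\ty}\in\Sigma_\ty$. If $\ty'\neq\ty$ is visible and $(s_i)\in\Sigma_{\ty'}$, then
\[
\Bigl(\varepsilon_j\sum_{i\in I_{\ty'},\ i\prec j}s_i\Bigr)_{j\in I_\ty}\in\Sigma_\ty .
\]
\end{proposition}

\begin{proof}
By linearity we must show that $(\varepsilon_j\theta_j)\in\Sigma_\ty$ in two cases: when all $\theta_j=1$, and when $\theta_j=\sum_{i\prec j}\sigma_i(\psi)$ for a $\ty'$--pure representation $\psi$.

\emph{Step 1: an Adams operation.} We claim that there are $p$--finite representations $\rho^+$ and $\rho^-$, an integer $d>0$, and roots of unity $\zeta_j$ for $j\in I_\ty$, such that
\begin{itemize}
\item on $X_j$, for $j\in I_\ty$, the representation $\rho^+$ is the sum of $\rho^-$ and $d$ characters of finite order, each sending $\ell$ to $\zeta_j$;
\item if $\zeta_j=\zeta_{j'}$, then $\theta_j=\theta_{j'}$.
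\end{itemize}
In the first case take $\rho^+$ trivial and $\rho^-=0$. In the second, apply Proposition~\ref{prop:record} to $\psi$ with $L=\HH(W;\psi)$. The nodes of type $\ty$ are quiet, since $\psi$ is $\ty'$--pure. Take $k$ so large that $\zeta_j=\eta_{j,k}$ determines $\Theta_j$. By Lemma~\ref{lem:relation}, it then determines $\theta_j$. The function $g\mapsto\tr\nu_k(g^e)$ is a virtual character of the finite group $\nu_k(\pi)$, by Newton's identities. Write it as $\tr\rho^+-\tr\rho^-$. This proves the claim.

Fix $j_0\in I_\ty$. It now suffices to show that $\Sigma_\ty$ contains the vector whose $j$th entry is $\varepsilon_j$ if $\zeta_j=\zeta_{j_0}$ and is zero otherwise.

\emph{Step 2: a generic longitude.} Apply Proposition~\ref{prop:record} to each probe; here $e=1$. For indices $k_1,\dots,k_r$, to be chosen, we obtain $p$--finite representations $\nu^1,\dots,\nu^r$. Let $\nu$ be their tensor product. On a pattern node $X_j$ it is a sum of finite order characters sending $\ell$ to a root of unity $\eta_j=\eta_j^1\cdots\eta_j^r$, which depends only on the type of $X_j$. Put $y=\zeta_{j_0}\eta_{j_0}$.

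Let $B$ be the union of the finite sets given by Lemma~\ref{lem:torsion}(1) for the polynomials $f_j^{\rho^\pm}$ of the pattern nodes. Choose $k_1,\dots,k_r$ in this order, each large compared with its predecessors. We can then arrange that
\begin{equation}\label{eq:ratio}
\eta_j/y\notin B\quad\text{for every pattern node }j\notin I_\ty .
\end{equation}
Indeed, let $q$ be the last index with $\Theta_j^q\neq\Theta_{j_0}^q$. Then $\eta_j/y$ is independent of $k_{q+1},\dots,k_r$, and its order tends to infinity with $k_q$.

We impose more conditions on the last index. Once $k_1,\dots,k_{r-1}$ are fixed, let $B'$ be a finite set containing
\begin{itemize}
\item the set $B$, and the values of $y$ for which $\Delta(\,\cdot\,,y)$ has a multiple root;
\item the sets given by Lemma~\ref{lem:torsion} for $f=x-1$ and for $f=\Delta$;
\item the sets given by Lemma~\ref{lem:torsion}(2) for the polynomials of the knot nodes twisted by $\rho^\pm\otimes\nu^1\otimes\dots\otimes\nu^{r-1}$.
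\end{itemize}
Since $\ty$ is visible, the order of $\eta_{j_0}^r$ tends to infinity with $k_r$. For large $k_r$, both \eqref{eq:ratio} and the condition $y\notin B'$ follow from the size of the orders involved, so they persist if $\nu^r$ is replaced by a Galois conjugate. The conjugates of $\eta^r_{j_0}$ become dense in the circle. We may therefore assume in addition that $\operatorname{Re}y<-5/8$.

By \eqref{eq:values} there is $x$ on the unit circle with $\Delta(x,y)=0$. It is an algebraic unit, since the extreme coefficients of $\Delta(\,\cdot\,,y)$ are $y^{\pm1}$. As $y\notin B'$, it is a simple root and is not a root of unity. Choose $\tau$ with $\tau^\kappa=x$. For every root of unity $\xi$ we obtain admissible representations
\[
\psi_\xi^\pm=\rho^\pm\otimes\nu\otimes(\xi\tau)^\varphi .
\]

\emph{Step 3: these representations are $\ty$--pure.} On a pattern node $j\notin I_\ty$, the representation $\psi^\pm_\xi$ is a sum of representations $\rho^\pm\otimes\chi$, where $\chi(\ell)=\eta_j$ and $\chi(m)/x$ is a root of unity. These have no cohomology, by \eqref{eq:ratio}, Lemma~\ref{lem:torsion}(1) and Lemma~\ref{lem:modp}(1). On a knot node which is quiet for $L_r$, the representation $\nu^r$ is a sum of finite order characters, and Lemma~\ref{lem:torsion}(2) gives the same conclusion. By \eqref{eq:hyp} the remaining knot nodes are torus knot exteriors, to which (S3) applies.

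\emph{Step 4: their signatures.} By Lemma~\ref{lem:modp}(2), only finitely many terms of
\[
\sum_\xi\left(\sigma(\psi^+_\xi)-\sigma(\psi^-_\xi)\right)\in\Sigma_\ty
\]
are non-zero. Let $j\in I_\ty$. By Step 1 and (S1), the $j$th entry is a sum of $d\dim\nu$ expressions $\sum_\xi\sigma_j(\chi\otimes(\xi\tau)^\varphi)$, where $\chi$ has finite order and $\chi(\ell)=\zeta_j\eta_{j_0}$. As $\xi$ varies, the value of $\chi\otimes(\xi\tau)^\varphi$ on $m$ runs $\kappa$ times through the products of $x$ with roots of unity.

By (S2) and Lemma~\ref{lem:torsion}(3), the only character that can contribute is the one with $m\mapsto x$ and $\ell\mapsto y$. It occurs exactly when $\zeta_j=\zeta_{j_0}$. Since $x$ is a simple root, the signature of $E(P)$ for this character is some $s=\pm1$. The $j$th entry is therefore $s\kappa d(\dim\nu)\,\varepsilon_j$ if $\zeta_j=\zeta_{j_0}$, and zero otherwise. This is a non-zero multiple of the required vector.
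\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Apply Proposition~\ref{prop:iterate} $n$ times. It shows that $\Sigma_{\ty_n}$ contains the vector whose entry at $j_n$ is $\sum\varepsilon_{j_1}\cdots\varepsilon_{j_n}$, summed over $j_1\prec\dots\prec j_{n-1}\prec j_n$ of the given types. By Lemma~\ref{lem:relation}, every $(s_j)\in\Sigma_{\ty_n}$ satisfies $\sum\delta_js_j=0$.
\end{proof}

The \emph{visible word} of a chain is obtained by listing its visible pattern nodes in the order $\prec$ and writing $\ty^{\varepsilon_j}$ for a node $X_j$ of type $\ty$. It represents an element of the free group on the types.

The Magnus expansion sends each generator $\ty$ of this free group to $1+Z_\ty$, in the ring of power series in non-commuting variables $Z_\ty$. Call a monomial \emph{alternating} if it has positive degree and its consecutive variables are distinct. The sum in Theorem~\ref{thm:order} is the coefficient of $Z_{\ty_1}\cdots Z_{\ty_n}$ in the expansion of $\sum_b\delta_bv_b$, where $v_b$ is the visible word of $D_b$. So the theorem says that all alternating coefficients of this element vanish.

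\begin{corollary}\label{cor:trivial}
If only one chain contains pattern nodes, then its visible word is trivial in the free group on the types.
\end{corollary}

\begin{proof}
Otherwise the word reduces to $\ty_1^{e_1}\cdots\ty_n^{e_n}$, with $n\geq1$, non-zero exponents, and consecutive types distinct. As Magnus observed, the coefficient of $Z_{\ty_1}\cdots Z_{\ty_n}$ is then $e_1\cdots e_n\neq0$.
\end{proof}

\section{Free groups of satellite operators}\label{sec:free}

The projections $\C_*\to\C^\tp_\Q$ are surjective homomorphisms which commute with all satellite operators. It therefore suffices to prove the main theorem for $\C^\tp_\Q$. There $P^{-1}=\overline P$ and $Q_J^{-1}=Q_{-J}$, and $K=Q_K(U)$. So the image of any knot under any word in these operators is a chain.

\begin{proof}[Proof of part \textup{(a)}]
Let $w$ be a word in $P^{\pm1}$ and connected sum operators which acts trivially. We must show that its image in $\Z*\A$ is trivial.

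Let $\omega_1,\dots,\omega_{r-1}$ be the roots on the unit circle of the Alexander polynomials of the knots occurring in $w$. Choose an odd prime $n$ such that $\omega_r=-e^{2\pi i/n}$ is not among them. It is a simple root of the Alexander polynomial of the $(2,n)$ torus knot $K$. Apply Section~\ref{sec:order} to the relation $w(K)-K=0$, with the full probes at $\omega_1,\dots,\omega_r$. Condition \eqref{eq:hyp} holds by (S2).

For a pattern node $X_j$, the only $i\prec j$ with $\sigma_i(\psi_{\omega_r})\neq0$ is the copy of $E(K)$. By Lemma~\ref{lem:relation}, $\Theta_j^r\neq0$. So every pattern node is visible.

Let $\alpha_j\in\A$ be the sum of the classes of the knots occurring in $w$ to the right of $X_j$, and let $\alpha$ be the sum of the classes of all the knots in $w$. The image of $w$ in $\Z*\A$, written multiplicatively, is
\[
\alpha\prod_j\alpha_j^{-1}P^{\varepsilon_j}\alpha_j ,
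\]
where the product runs over the pattern nodes from left to right. Pattern nodes have zero signature at each $\psi_{\omega_q}$. So Lemma~\ref{lem:relation} and (S2) show that $\alpha$ is trivial, and that $\alpha_j$ depends only on the type of $X_j$. The product is therefore the image of the reversed visible word under a homomorphism from the free group on the types. By Corollary~\ref{cor:trivial} it is trivial.
\end{proof}

For the remaining parts, put $P_a=Q_T^{-a}PQ_T^a$ and
\[
G_n=P_{3n-2}^{\,n}\,P_{3n-1}^{\,n}\,P_{3n}^{\,n}\qquad(n\geq1).
\]
By (a), the $P_a$ freely generate a free group, and hence so do the $G_n$. Let $\F$ be the group generated by the $G_n$.

To regard $w(K)$ as a chain, for $w\in\F$, we write each $P_a^{\pm n}$ as $a$ letters $Q_{-T}$, followed by $n$ letters $P^{\pm1}$, followed by $a$ letters $Q_T$. These $n$ pattern nodes form a \emph{block} of \emph{level} $a$. The nodes of a block all have the same type. The level of a block is the signed number of trefoil letters to its right, not counting $Q_K$.

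We will use a single probe, at $\omega=e^{\pi i/3}$. This is a simple root of $\Delta_T$, so $T$ and $-T$ have opposite signatures $\pm1$ at $\omega$.

\begin{proof}[Proof of part \textup{(b)}]
Suppose that $w(K)=K$ with $w\neq1$. After conjugating $w$ and moving $K$ within its orbit, we may assume that
\[
w=G_{n_1}^{e_1}\cdots G_{n_h}^{e_h},
\]
where the exponents are non-zero and, if $h>1$, cyclically consecutive indices are distinct. Let $d$ be the degree of $\Delta_K$. For large $N$, apply Section~\ref{sec:order} to the relation $w^N(K)-K=0$. As our probe we take the subspace $L\subseteq\HH(W;\psi_\omega)$ of classes vanishing on both copies of $E(K)$. It has codimension at most $2d$, and \eqref{eq:hyp} holds. The point is that $d$ does not depend on $N$.

Call a pair of blocks \emph{bad} if they have the same type but different levels. Let $I$ be the set of knot nodes between the blocks of a bad pair. Then $\bigoplus_{i\in I}h_i$ has non-zero signature, and the projection of $L$ to this summand is isotropic. So the dimension of the projection is at most half that of the summand, less $\frac12$.

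Suppose there are $s$ bad pairs whose sets $I$ are disjoint. The projection of $L$ to the sum of the remaining nodes is isotropic too. The image of $L$ in $\HH(M;\psi_\omega)$ therefore has dimension at most $\frac12(\dim\HH(M;\psi_\omega)-s)$. But this image has codimension at most $2d$ in a Lagrangian. Hence $s\leq4d$.

Divide the sequence of blocks into consecutive \emph{windows}, making each in turn as long as possible subject to containing no bad pair. Every window but the last, together with the first block of its successor, contains a bad pair. So there are at most $4d+1$ windows.

Any three consecutive blocks of $w^N$ have distinct levels, so within a window they have distinct types. In particular at most one of the three is invisible, and consecutive visible blocks in a window have distinct types. The part of the visible word coming from one window is thus reduced, and its syllables are exactly the visible blocks. A block belonging to a letter $G_n^{\pm1}$ gives a syllable with exponent $\pm n$.

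By Corollary~\ref{cor:trivial}, the product of these reduced words is trivial. They form a closed polygon with at most $4d+1$ geodesic sides in the Cayley tree of the free group on the types, and its perimeter tends to infinity with $N$. Every edge of the longest side is traversed backwards by another side, and two sides overlap in a segment. So there is a word $v$, whose length tends to infinity with $N$, such that $v$ occurs in one window and $v^{-1}$ occurs in another.

Discard the first and last syllables of $v$. Replace each remaining syllable of exponent $\pm n$ by the letter $G_n^{\pm1}$, and collapse each run of equal letters to one letter. We obtain a non-empty word $v'$ such that both $v'$ and $v'^{-1}$ are subwords of a positive power of
\[
u=G_{n_1}^{\operatorname{sgn}e_1}\cdots G_{n_h}^{\operatorname{sgn}e_h}.
\]
If $h=1$, this is already impossible. If $h>1$, the runs have length bounded independently of $N$, so $v'$ has at least $h$ letters when $N$ is large. Any $h$ consecutive letters of $v'$ form a cyclic permutation of $u$ whose inverse is also a cyclic permutation of $u$. But no non-trivial element of a free group is conjugate to its inverse. This contradiction completes the proof.
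\end{proof}

\begin{proof}[Proof of part \textup{(c)}]
Suppose that $\sum_{w\neq1}c_w(w(K)-K)=0$, with finitely many non-zero integers $c_w$. Apply Section~\ref{sec:order} to this relation, with the full probe at $\omega$. The copies of $E(K)$ have $\HH=0$, so \eqref{eq:hyp} holds. By Lemma~\ref{lem:relation}, the type of a pattern node determines its level. Since levels are non-zero, the same lemma shows that every pattern node is visible.

Sum the identity of Theorem~\ref{thm:order} over all sequences of types having a given sequence of levels, with consecutive levels distinct. We find that all alternating coefficients of $z=\sum c_w(w-1)\in\Z[\F]$ vanish under the expansion $P_a\mapsto1+Z_a$.

Suppose $z\neq0$. The Magnus expansion $G_n\mapsto1+Y_n$ is injective on $\Z[\F]$ \cite{Fox53}. Let $Y_{n_1}\cdots Y_{n_k}$ be a monomial of least degree having a non-zero coefficient $c$ in the expansion of $z$. Here $k\geq1$. The expansion in the variables $Z_a$ is obtained by substituting
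\[
Y_n=n(Z_{3n-2}+Z_{3n-1}+Z_{3n})+(\text{terms of higher degree}).
\]
Choose $a_i\in\{3n_i-1,3n_i\}$ with $a_i\neq a_{i+1}$. The alternating monomial $Z_{a_1}\cdots Z_{a_k}$ then has coefficient $c\,n_1\cdots n_k\neq0$, a contradiction. So $z=0$, and all the $c_w$ vanish.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Shat}]
By \cite[Theorem 3.4]{DR16}, the patterns $P$ and $Q_T$ have strong winding number one, so their exteriors lie in each group $\Shat_*$. By the main theorem of \cite{DR16}, the subgroup they generate acts on $\C_*$ through the satellite operators $P$ and $Q_T$. By part (a), these satisfy no relation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paradox}]
Choose one class in each $\F$--orbit. By part (b), every element of $\C_*$ is uniquely of the form $w(K)$, with $K$ a chosen class and $w$ a reduced word in the $G_n$. Let $C_1$, $C_2$, $C_3$ and $C_4$ consist of the elements for which $w$ begins with $G_1$, $G_1^{-1}$, $G_2$ and $G_2^{-1}$ respectively. Then $G_1(C_2)$ is the complement of $C_1$, and $G_2(C_4)$ is the complement of $C_3$.
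\end{proof}

\begin{thebibliography}{CDR14}

\bibitem[CDR14]{CDR14}
Tim D. Cochran, Christopher W. Davis, and Arunima Ray.
Injectivity of satellite operators in knot concordance.
{\em J. Topol.}, 7(4):948--964, 2014.

\bibitem[CG86]{CG86}
Andrew J. Casson and Cameron McA. Gordon.
Cobordism of classical knots.
In {\em \`A la recherche de la topologie perdue}, volume 62 of {\em Progr. Math.}, pages 181--199. Birkh\"auser, 1986.

\bibitem[DR16]{DR16}
Christopher W. Davis and Arunima Ray.
Satellite operators as group actions on knot concordance.
{\em Algebr. Geom. Topol.}, 16(2):945--969, 2016.

\bibitem[Dwy75]{Dwy75}
William G. Dwyer.
Homology, Massey products and maps between groups.
{\em J. Pure Appl. Algebra}, 6:177--190, 1975.

\bibitem[Fox53]{Fox53}
Ralph H. Fox.
Free differential calculus. I.
{\em Ann. of Math. (2)}, 57:547--560, 1953.

\bibitem[FP12]{FP12}
Stefan Friedl and Mark Powell.
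An injectivity theorem for Casson--Gordon type representations relating to the concordance of knots and links.
{\em Bull. Korean Math. Soc.}, 49:395--409, 2012.

\bibitem[GM95]{GM95}
Robert E. Gompf and Katura Miyazaki.
A well-disguised ribbon knot.
{\em Topology Appl.}, 64:123--131, 1995.

\bibitem[KL99]{KL99}
Paul Kirk and Charles Livingston.
Twisted Alexander invariants, Reidemeister torsion, and Casson--Gordon invariants.
{\em Topology}, 38:635--661, 1999.

\bibitem[Lau84]{Lau84}
Michel Laurent.
\'Equations diophantiennes exponentielles.
{\em Invent. Math.}, 78:299--327, 1984.

\bibitem[Lev65]{Lev65}
Jerome Levine.
A characterization of knot polynomials.
{\em Topology}, 4:135--141, 1965.

\bibitem[Lev69]{Lev69}
Jerome Levine.
Invariants of knot cobordism.
{\em Invent. Math.}, 8:98--110, 1969.

\bibitem[Lev16]{Lev16}
Adam Simon Levine.
Nonsurjective satellite operators and piecewise-linear concordance.
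{\em Forum Math. Sigma}, 4:e34, 2016.

\bibitem[Mil68]{Mil68}
John W. Milnor.
Infinite cyclic coverings.
In {\em Conference on the Topology of Manifolds}, pages 115--133. Prindle, Weber \& Schmidt, 1968.

\bibitem[Mil19]{Mil19}
Allison N. Miller.
Homomorphism obstructions for satellite maps.
arXiv:1910.03461, 2019.

\bibitem[MP18]{MP18}
Allison N. Miller and Lisa Piccirillo.
Knot traces and concordance.
{\em J. Topol.}, 11(1):201--220, 2018.

\bibitem[Ray15]{Ray15}
Arunima Ray.
Satellite operators with distinct iterates in smooth concordance.
{\em Proc. Amer. Math. Soc.}, 143:5005--5020, 2015.

\end{thebibliography}
\end{document}
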